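\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of average-radius list-recoverability\\ for random linear codes}\\[.3cm]
\Large One subset and one moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

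\begin{document}
\maketitle

\begin{abstract}
Rudra and Wootters proved that random linear codes are average-radius list-recoverable with quasipolynomial list size, in one theorem that covers small and large fields and low and high rates. Their proof uses two nested inductions and estimates all the moments of a plurality statistic.

We give a self-contained proof of about two pages. It passes to one extremal subset of the output list and computes one moment. It recovers the whole theorem and strengthens it in two ways:
\begin{itemize}
\item \textbf{Fewer hypotheses.} The field only needs to be larger than the input lists, and both conditions on the rate are relaxed.
\item \textbf{Smaller lists.} One factor in the list size disappears, and over a fixed field the dependence on the gap to capacity improves from quasipolynomial to polynomial.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

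Since the work of Zyablov and Pinsker~\cite{ZP81}, random linear codes have been the benchmark for what linear codes can achieve in list-decoding and list-recovery. Their codewords are far from independent, and a large cluster of codewords may have small dimension. Independence gives a bound on the dimension of a cluster at little cost. The hard part is the following.

\begin{question}\label{q:main}
How many codewords of a random linear code can lie in a cluster of small dimension?
\end{question}

Rudra and Wootters~\cite{RW18} answered this question uniformly over a wide range of parameters. The purpose of this paper is to give a much simpler proof of their theorem.

\subsection{Basic definitions and context}

Let $S=(S_1,\dots,S_n)$ be a tuple of subsets of $\F_q$, each of size at most $\ell$. We call these the \emph{input lists}. The \emph{agreement} of a word $c\in\F_q^n$ with $S$ is
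\[
\agr_S(c)=\tfrac1n\,|\{i: c_i\in S_i\}|.
\]
List-recovery asks that few codewords have high agreement, and list-decoding is the case $\ell=1$. The following stronger property was introduced in~\cite{RW18}.

\begin{definition}
A code $\cC\subseteq\F_q^n$ is \emph{$(\eps,\ell,L)$-average-radius list-recoverable} if, whatever the input lists, the mean of $\agr_S$ over any nonempty set of at least $L$ codewords is at most $\eps$.
\end{definition}

\paragraph{Two rates.}
Put $\mu=\ell/q$, the expected agreement of a random word with lists of size $\ell$. For $\mu\le a\le 1$ define
\begin{equation}\label{eq:rates}
R^*(a)=a\log_q\frac a\mu+(1-a)\log_q\frac{1-a}{1-\mu},
\qquad
R_0(a)=\frac{a-\mu}{1-\mu}\,\log_q\frac1\mu .
\end{equation}
The first is the list-recovery capacity at agreement $a$, and it is strictly convex in $a$. The second is its chord: the affine function that agrees with $R^*$ at $a=\mu$ and at $a=1$.

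\paragraph{This work.}
We show that each rate controls one half of the problem. Below the capacity, a cluster has small dimension, by the argument of~\cite{ZP81}. Below the chord, the size of a cluster is at most polynomial in its dimension. The theorem of~\cite{RW18} follows from these two facts.

\paragraph{Outline.}
Section~\ref{sec:overview} describes the argument and where its ingredients come from. Section~\ref{sec:results} states the theorem of~\cite{RW18} and discusses other work. The proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}. The only nontrivial result it quotes is the Chernoff bound.

\paragraph{Notation.}
We write $\F=\F_q$, and $\log$ is the natural logarithm. For a nonempty set $\Lambda\subseteq\F^k$, $\dim\Lambda$ is the dimension of its \emph{affine} hull. For real $Q>1$,
\[
H_Q(x)=x\log_Q(Q-1)-x\log_Qx-(1-x)\log_Q(1-x),
\]
with $0\log 0=0$. Expanding this definition gives
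\begin{equation}\label{eq:identity}
R^*(a)=(1-\log_q\ell)\bigl(1-H_{q/\ell}(1-a)\bigr).
\end{equation}

\section{Overview of approach}\label{sec:overview}

Consider the messages whose encodings have agreement at least $a$ with some input lists. Suppose that there are many of them, although they span few dimensions. Among the subsets of these messages, choose a set $\Lambda$ that maximizes
\[
\frac{|\Lambda|}{(1+\zeta\dim\Lambda)^K},
\]
where $\zeta$ is small and $K$ is large. By maximality, $\Lambda$ is \emph{spread}: subspaces of noticeably smaller dimension contain only a tiny fraction of it. So $p\approx\dim\Lambda$ random points of $\Lambda$ behave like independent vectors.

Each row of the generator matrix is a random linear form. Let $t_i\geq 1$ be $q$ times the fraction of $\Lambda$ on which the $i$th form takes its most popular value. Spreadness gives $\|t_i\|_p\approx1$. On the other hand, high agreement forces $\prod_it_i\ge q^{R_0(a)n}$, by concavity of the logarithm. By Markov's inequality this has probability about $q^{-R_0(a)np}$. A code of rate $R$ has only about $q^{Rnp}$ candidates for $\Lambda$, so a union bound succeeds when $R$ is a little below $R_0(a)$.

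Several ideas here belong to Rudra and Wootters. They begin with the dimension bound of~\cite{ZP81} and an averaging step from~\cite{RW15}. They bound moments of the plurality by the expectation of $q^{-\dim}$ over a random sample, and they pass to a low-dimensional subset when that expectation is large. Our proof differs from theirs in three places.
\begin{enumerate}
\item After the averaging step we work only with messages that \emph{individually} have high agreement. Every subset inherits this property, so their inner induction, which repairs the average after passing to a subset, is not needed.
\item The extremal choice replaces their outer induction, together with its base case and projections. Running a density increment in one step is a standard device, familiar for example from spread set systems~\cite{ALWZ21}.
\item We bound the \emph{product} of the pluralities instead of their sum. One moment then suffices. Their bound on the sum needs moments of all orders, both centered and uncentered.
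\end{enumerate}

\section{Results and related work}\label{sec:results}

Our general result is Theorem~\ref{thm:main}. Here we state two consequences, both derived in Section~\ref{ssec:consequences}.

\subsection{The theorem of Rudra and Wootters}

\begin{theorem}[{\cite[Theorem 6.1 of the arXiv version]{RW18}}]\label{thm:RW}
There are constants $C,C'>0$ with the following property. Let $\ell\ge1$ be an integer, let $\eps,\eta,\xi\in(0,1)$ and $0<\zeta\le1/20$, and let $q\ge\max\{2,\ell^{2/\zeta}\}$ be a prime power. Let $(\bar\mu,\beta)$ be either $\bigl(0,(q+1)^{\zeta/(2(1-\zeta))}\bigr)$ or $(\ell/q,2)$. Assume that $(1-\zeta)(\eps-\eta)>\beta\ell/q+\bar\mu$ and
\[
R\le\min\Bigl\{\bigl(\eps-\beta\tfrac\ell q-\bar\mu\bigr)(1-5\zeta)-\eta,\ \ 1-H_{q/\ell}(1-\eps+\eta)-\log_q\ell-\xi\Bigr\}.
\]
Put $u=\max\{2,\ell\zeta/\xi\}$ and let
\[
L\ge\frac{1-\eps+\eta}{\eta}\cdot\Bigl(\frac{q\ell}{\xi}\Bigr)^{C'\log(u)/\zeta}\cdot\Bigl(\frac1{\eps-\eta}\Bigr)^{C'\log^2(u)/\zeta^3}.
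\]
If $n$ is large enough, a random linear code over $\F_q$ of rate $R$ is $(\eps,\ell,L)$-average-radius list-recoverable with probability at least $1-e^{-C\zeta Rn}-e^{-C\xi n}$.
\end{theorem}

We obtain $C=1/3$ and $C'=24$, and we do not need the last factor in $L$.

\begin{remark}
The statement in~\cite{RW18} has $\ell\zeta/\xi$ in place of $u$, and must be read with this ratio bounded below by a constant larger than $1$. Indeed, take $\ell=2$, $\zeta=0.01$, $\xi=0.02$, $\eps=0.95$, $\eta=0.1$ and $q$ large. The printed bound then allows $L=2$, but any two codewords agree completely with suitable lists of size two. Replacing our cutoff $2$ by another constant larger than $1$ only changes $C'$. The case $\eps\ge1$, omitted above, is trivial.
\end{remark}

Sharper list sizes are now known over large fields. Li and Shagrithaya~\cite{LS25} obtain a bound that is independent of $q$ but exponential in $\ell$. Brakensiek, Chen, Dhar and Zhang~\cite{BCDZ26} obtain a bound polynomial in $\ell$ from Brascamp--Lieb inequalities, over fields of size exponential in the list size. Goyal and Guruswami~\cite{GG26} improve the trade-off between field size and list size. These works concern fields that grow as the gap to capacity shrinks, whereas Theorem~\ref{thm:RW} also covers $q=2$ with $\xi\to0$. Table~\ref{tab:prior} gives a comparison.

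\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
Source & Field size & Output list size\\
\hline\hline
\cite{ZP81,Gur04} & $q>\ell$ & $q^{O(\ell/\xi)}$\\ \hline
\cite{RW18} & $q\ge\ell^{2/\zeta}$ & $(q\ell/\xi)^{O(\log(u)/\zeta)}\,(1/a)^{O(\log^2(u)/\zeta^3)}$\\ \hline
\cite{LS25} & $q\ge\ell^{\Omega(1/\xi)}$ & $(\ell/\xi)^{O(\ell/\xi)}$\\ \hline
\cite{BCDZ26} & exponential in the list size & $(\ell/(R+\xi))^{O(1+R/\xi)}$\\ \hline
\cite{DMRR25} & $q>\ell$ fixed & $O_{q,\ell,a}(1/\xi)$\\ \hline
This work & $q>\ell$ & $\bigl(2q/(\zeta R_0(a))\bigr)^{O(\log(u)/\zeta)}$\\ \hline
\end{tabular}
\caption{List-recovery of random linear codes at agreement $a$ and gap to capacity $\xi$. The rows involving $\zeta$ also require the rate to be below $R_0(a)$ by a factor $1-\Omega(\zeta)$. Proposition~\ref{prop:avg} converts such bounds into average-radius bounds.}
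\label{tab:prior}
\end{table}

\subsection{Fixed alphabets}

For fixed $q$, Corollary 3.4 of~\cite{RW18} reaches capacity for $\ell=1$ and a restricted range of $\eps$, with quasipolynomial list size. Our argument gives the following.

\begin{corollary}\label{cor:fixed}
Fix $q$, $1\le\ell<q$ and $\eps\in(\ell/q,1)$. There is a constant $B$ such that, for every small enough $\gamma>0$, a random linear code of rate at most $R^*(\eps)-\gamma$ is $(\eps,\ell,\gamma^{-B})$-average-radius list-recoverable with probability $1-e^{-\Omega(n)}$.
\end{corollary}

Specialized methods do better in this regime. For $\ell=1$, list size $O(1/\gamma)$ is due to Guruswami, H{\aa}stad and Kopparty~\cite{GHK11}, and its average-radius form to Guruswami, Li and Singhal~\cite{GLS26}. See~\cite{Sil26,YZ26} for the leading constants. For general $\ell$, Doron, Mosheiff, Resch and Ribeiro~\cite{DMRR25} obtain $O(1/\gamma)$ for ordinary list-recovery, with a constant exponential in $\ell$. We do not know of a proof of Theorem~\ref{thm:RW} in its full range other than the original one.

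\section{Preliminaries}\label{sec:prelim}

As in~\cite{RW18}, a \emph{random linear code} of rate $R>0$ is $\cC=\{Gv:v\in\F^k\}$, where $k=Rn$ and the rows $g_1,\dots,g_n$ of $G$ are independent and uniform in $\F^k$. The \emph{output list} at agreement $a$ is the set of messages
\[
\cL_a(S)=\{v\in\F^k:\agr_S(Gv)\ge a\}.
\]
It is enough to bound the size of the output lists, by the following observation from~\cite{RW15}.

\begin{proposition}\label{prop:avg}
Let $a\le1$ and $\eta>0$. If $|\cL_a(S)|\le N$ for all $S$, then $\cC$ is $(a+\eta,\ell,L)$-average-radius list-recoverable for every $L\ge(1-a)N/\eta$.
\end{proposition}
\begin{proof}
In a set $\Omega$ of at least $L$ codewords, at most $N$ have agreement $a$ or more. So the mean agreement is at most $a+(1-a)N/|\Omega|\le a+\eta$.
\end{proof}

The \emph{plurality} of a nonempty set $\Lambda\subseteq\F^k$ with respect to $g\in\F^k$ is
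\[
\pl_g(\Lambda)=\max_{c\in\F}\ \PP_{v\in\Lambda}\{\ip gv=c\}\ \ge\ 1/q,
\]
where $v$ is uniform in $\Lambda$.

\begin{definition}
Let $\zeta,\alpha\in(0,1)$. A set $\Lambda\subseteq\F^k$ with at least two points is \emph{$(\zeta,\alpha)$-spread} if each affine subspace of dimension less than $(1-\zeta)\dim\Lambda$ contains at most $\alpha|\Lambda|$ of its points.
\end{definition}

\subsection{Properties of spread sets}

First, a set that is large for its dimension has a spread subset.

\begin{lemma}\label{lem:subset}
Let $K=\frac2\zeta\log\frac1\alpha$. Every nonempty $A\subseteq\F^k$ with $|A|>(1+\zeta\dim A)^K$ has a $(\zeta,\alpha)$-spread subset.
\end{lemma}
\begin{proof}
Choose a nonempty $\Lambda\subseteq A$ that maximizes $|\Lambda|/(1+\zeta\dim\Lambda)^K$, and let $d=\dim\Lambda$. The maximum exceeds $1$, so $\Lambda$ is not a single point. Let $W$ be an affine subspace of dimension $j<(1-\zeta)d$ that meets $\Lambda$. The integer $d-j$ is at least $\max\{1,\zeta d\}\ge(1+\zeta d)/2$. Comparing $\Lambda$ with $\Lambda\cap W$ gives
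\[
\frac{|\Lambda\cap W|}{|\Lambda|}\le\Bigl(\frac{1+\zeta j}{1+\zeta d}\Bigr)^K=\Bigl(1-\frac{\zeta(d-j)}{1+\zeta d}\Bigr)^K\le e^{-\zeta K/2}=\alpha.\qedhere
\]
\end{proof}

Second, a random linear form is nearly balanced on a spread set, even when measured by a high moment.

\begin{lemma}\label{lem:moment}
Let $\delta\in(0,1)$ and $\alpha=(\delta/q)^2$. Let $\Lambda$ be $(\zeta,\alpha)$-spread, and put $p=\lceil(1-\zeta)\dim\Lambda\rceil+1\ge2$. For uniform $g\in\F^k$,
\[
\EE_g\bigl(q\cdot\pl_g(\Lambda)\bigr)^p\le(1+\delta)^p .
\]
\end{lemma}
\begin{proof}
For $c\in\F$ let $t_c=q\cdot\PP_{v\in\Lambda}\{\ip gv=c\}$, and let $t=\max_ct_c=q\cdot\pl_g(\Lambda)$.

Draw $v_1,\dots,v_p$ from $\Lambda$ uniformly and independently. Then $q^{-p}\sum_ct_c^p$ is the probability that $\ip g\cdot$ is constant on the sample. A uniform linear form is constant on a given set of dimension $r$ with probability $q^{-r}$. Hence
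\begin{equation}\label{eq:collision}
\EE_g\sum_ct_c^p=q^p\,\EE_{v_1,\dots,v_p}\,q^{-\dim\{v_1,\dots,v_p\}}\le q^p\Bigl(\frac1q+\alpha\Bigr)^{p-1}=q\Bigl(1+\frac{\delta^2}q\Bigr)^{p-1}.
\end{equation}
To see the inequality, reveal $v_2,\dots,v_p$ in turn. The earlier points have an affine hull of dimension at most $p-2<(1-\zeta)\dim\Lambda$. The new point lands in it with probability at most $\alpha$, and otherwise multiplies $q^{-\dim}$ by $1/q$.

It remains to remove the leading factor $q$. The $t_c$ have mean $1$ and $p\ge2$, so $\sum_ct_c^{p/2}\ge q$ by convexity. Therefore $w=t^{p/2}-1$ satisfies
\[
w^2\le\sum_c\bigl(t_c^{p/2}-1\bigr)^2\le\sum_ct_c^p-q .
\]
By Cauchy--Schwarz, $t^p=(1+w)^2\le(1+\delta)(1+w^2/\delta)$. Taking expectations and using~\eqref{eq:collision},
\[
\EE_g\,t^p\le(1+\delta)\Bigl(1+\frac q\delta\Bigl[\Bigl(1+\frac{\delta^2}q\Bigr)^{p-1}-1\Bigr]\Bigr)\le(1+\delta)(1+\delta)^{p-1}.
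\]
The last step compares binomial expansions term by term, using $\frac q\delta(\delta^2/q)^j\le\delta^j$ for $j\ge1$.
\end{proof}

\section{List-recovery of random linear codes}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $1\le\ell<q$, $\ell/q<a\le1$, $0<\zeta<1/3$ and $\xi>0$. Write $R^*=R^*(a)$ and $R_0=R_0(a)$ for the rates in~\eqref{eq:rates}. Suppose that
\[
R\le\min\{(1-3\zeta)R_0,\ R^*-\xi\},
\qquad\text{and set}\qquad
N=\Bigl(\frac{2q}{\zeta R_0}\Bigr)^{\frac4\zeta\log(1+2\zeta\ell/\xi)}.
\]
Let $n\ge2(N+2)/(\zeta R_0)$. With probability at least $1-q^{-\ell n}-q^{-\zeta R_0n/2}$, every output list $\cL_a(S)$ of a random linear code of rate $R$ lies in a subspace of dimension less than $2\ell/\xi$ and has at most $N$ elements.
\end{theorem}

We derive the results of Section~\ref{sec:results} first, and prove the theorem in Section~\ref{ssec:proof}.

\subsection{Consequences of Theorem~\ref{thm:main}}\label{ssec:consequences}

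\begin{proof}[Proof of Theorem~\ref{thm:RW}]
Take $a=\eps-\eta$. For both choices of $(\bar\mu,\beta)$ we have $\beta\ell/q+\bar\mu\ge\mu$. So $(1-\zeta)a>\mu$, which gives $\mu<a<1$ and $a-\mu>\zeta a>\zeta/q$. Since $\log_q(1/\mu)=1-\log_q\ell\ge1-\zeta/2$,
\[
R_0\ge(1-\zeta/2)(a-\mu)\ge\zeta/(2q).
\]

\emph{Rate.} The first hypothesis on $R$ gives
\[
R\le(a+\eta-\mu)(1-5\zeta)-\eta\le(1-5\zeta)(a-\mu)\le(1-3\zeta)R_0 .
\]
As $q/\ell\ge2$, we have $H_{q/\ell}(1-a)\ge0$. So~\eqref{eq:identity} and the second hypothesis give $R\le R^*-\xi$. Thus Theorem~\ref{thm:main} applies. Its failure probability is at most $e^{-\xi n/3}+e^{-\zeta Rn/3}$.

\emph{List size.} Suppose that $\ell\zeta/\xi\ge2$. Then
\[
\frac{2q}{\zeta R_0}\le\Bigl(\frac{2q}\zeta\Bigr)^2\le\Bigl(\frac{q\ell}\xi\Bigr)^2
\qquad\text{and}\qquad
1+\frac{2\zeta\ell}\xi=1+2u\le u^3,
\]
so $N\le(q\ell/\xi)^{24\log(u)/\zeta}$. If instead $\ell\zeta/\xi<2$, the dimension bound shows that each output list has at most $q^{2\ell/\xi}\le q^{4/\zeta}\le(q\ell/\xi)^{24\log(u)/\zeta}$ elements. In both cases Proposition~\ref{prop:avg} finishes the proof, because $1-a=1-\eps+\eta$ and the last factor in $L$ is at least $1$.
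\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Strict convexity gives $0<R^*(\eps)<R_0(\eps)$. Fix $\zeta\in(0,1/3)$ with $R^*(\eps)<(1-3\zeta)R_0(\eps)$. Let $s>0$ be the derivative of $R^*$ at $\eps$, and take $\xi=\gamma/2$, $\eta=\gamma/(2s)$ and $a=\eps-\eta$. For small $\gamma$ we have $a>\mu$ and $(1-3\zeta)R_0(a)\ge R^*(\eps)$. By convexity, $R^*(a)-\xi\ge R^*(\eps)-\gamma$. So Theorem~\ref{thm:main} applies. The base in $N$ is bounded and the exponent is $O(\log(1/\gamma))$, so $N/\eta\le\gamma^{-O(1)}$. Now apply Proposition~\ref{prop:avg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:proof}

Set
\[
\delta=\zeta R_0/2,\qquad\alpha=(\delta/q)^2,\qquad K=\tfrac2\zeta\log\tfrac1\alpha,\qquad M=\lfloor N\rfloor+1 .
\]
With these choices $N=(1+2\zeta\ell/\xi)^K$. The first lemma is the classical dimension bound~\cite{ZP81,Gur04}.

\begin{lemma}\label{lem:dimension}
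With probability at least $1-q^{-\ell n}$, no output list $\cL_a(S)$ contains $D=\lceil2\ell/\xi\rceil$ linearly independent messages.
\end{lemma}
\begin{proof}
We may enlarge each input list to size exactly $\ell$. Fix $S$ and $D$ linearly independent messages. Their encodings are independent and uniform in $\F^n$. By the Chernoff bound, each has agreement at least $a$ with probability
\[
\PP\{\mathrm{Binomial}(n,\mu)\ge an\}\le q^{-R^*n}.
\]
There are at most $q^{\ell n}$ choices of $S$ and $q^{RnD}$ choices of the messages. So the failure probability is at most $q^{(\ell-\xi D)n}\le q^{-\ell n}$.
\end{proof}

\begin{lemma}\label{lem:nospread}
With probability at least $1-q^{-\zeta R_0n/2}$, no output list $\cL_a(S)$ has a $(\zeta,\alpha)$-spread subset with at most $M$ points.
\end{lemma}

The theorem follows from these two lemmas. Assume that both conclusions hold. By Lemma~\ref{lem:dimension}, every output list spans a subspace of dimension at most $D-1<2\ell/\xi$. If an output list had more than $N$ elements, any $M$ of them would form a set $A$ with $|A|>N\ge(1+\zeta\dim A)^K$. By Lemma~\ref{lem:subset}, $A$ would have a $(\zeta,\alpha)$-spread subset, contradicting Lemma~\ref{lem:nospread}.

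\subsection{Proof of Lemma~\ref{lem:nospread}}

We first show that every nonempty subset $\Lambda$ of an output list $\cL_a(S)$ satisfies
\begin{equation}\label{eq:product}
\prod_{i=1}^n\bigl(q\cdot\pl_{g_i}(\Lambda)\bigr)\ge q^{R_0n}.
\end{equation}
Let $y_i=\PP_{v\in\Lambda}\{\ip{g_i}v\in S_i\}$. Each message in $\Lambda$ has agreement at least $a$, so $\sum_iy_i\ge an$. Also $y_i\le\ell\cdot\pl_{g_i}(\Lambda)$ and $\pl_{g_i}(\Lambda)\ge1/q$. Hence
\[
\log_q\bigl(q\cdot\pl_{g_i}(\Lambda)\bigr)\ \ge\ \max\Bigl\{0,\log_q\frac{y_i}\mu\Bigr\}\ \ge\ \frac{y_i-\mu}{1-\mu}\,\log_q\frac1\mu .
\]
The second inequality is clear for $y_i\le\mu$. On $[\mu,1]$ it holds because the logarithm is concave and there is equality at both endpoints. Summing over $i$ gives~\eqref{eq:product}.

Condition~\eqref{eq:product} does not involve $S$. Both it and spreadness are invariant under translating $\Lambda$. So it suffices to rule out~\eqref{eq:product} for all $(\zeta,\alpha)$-spread sets that contain $0$ and have at most $M$ points.

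Fix such a set, let $d\ge1$ be its dimension, and take $p\ge(1-\zeta)d$ from Lemma~\ref{lem:moment}. The rows $g_i$ are independent, and $1+\delta\le2^{\zeta R_0}\le q^{\zeta R_0}$. Markov's inequality for the $p$th power of the product therefore shows that~\eqref{eq:product} has probability at most
\[
(1+\delta)^{pn}\,q^{-R_0pn}\le q^{-(1-\zeta)R_0pn}\le q^{-(1-\zeta)^2R_0dn}.
\]
There are at most $q^{Rnd}\cdot q^{dM}$ such sets of dimension $d$: choose a basis of the span, and then $M$ points in it, with repetition allowed. Since $R\le(1-3\zeta)R_0$ and $(1-\zeta)^2\ge1-2\zeta$, the total probability is at most
\[
\sum_{d\ge1}q^{d(M-\zeta R_0n)}\le q^{-\zeta R_0n/2}.
\]
The last step uses $\zeta R_0n/2\ge M+1$, which makes the ratio of the geometric series at most $\frac12q^{-\zeta R_0n/2}$. This proves Lemma~\ref{lem:nospread}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion}

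Question~\ref{q:main} has a short answer at rates below the chord $R_0$: the size of a cluster is at most polynomial in its dimension. Together with the classical dimension bound, this gives the theorem of Rudra and Wootters.

The degree $K$ of the polynomial grows like $\log q$, so our list size is still quasipolynomial in $\ell$ when $q=\ell^{O(1)}$. It would be interesting to find an equally short argument that gives a polynomial bound over such fields.

\end{document}
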